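\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage,tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{facts}[thm]{Facts}
\newtheorem*{claim*}{Claim}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{conjalpha}[thmalpha]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rot}{rot}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bi}{\overline{\iota}}
\newcommand{\bk}{\overline{\kappa}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
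\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\itt}[1]{\medskip\noindent\underline{#1:}}

\begin{document}
\title{The generator conjecture and Izumi's conjecture\\ for all $3^G$ subfactor planar algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the generator conjecture of Liu and Penneys for every $3^G$ subfactor planar algebra.
On the way we prove Izumi's conjecture that $G$ is abelian and $\rho g\cong g^{-1}\rho$.
Both statements were known for $|G|$ odd.
We also show that every $1\oplus g\rho$ is a Q-system, that the Sylow $2$-subgroup of $G$ is cyclic or $\bbZ/2^k\bbZ\times\bbZ/2\bbZ$, and that the reduced planar algebra at $f^{(2)}$ is always a Yang-Baxter planar algebra.
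\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The Haagerup subfactor \cite{AH99} belongs to a family introduced by Izumi \cite{Izu01}, whose principal graphs have one leg of length three for each element of a finite group $G$:
$$
\begin{tikzpicture}[baseline=-.1cm,scale=.8]
\draw (0,0)--(3,0);
\draw (6,.5)--(4,.5)--(3,0)--(4,-.5)--(6,-.5);
\filldraw (0,0) circle (.07) node[above] {\scriptsize $1$};
\filldraw (1,0) circle (.07) node[above] {\scriptsize $\iota$};
\filldraw (2,0) circle (.07) node[above] {\scriptsize $\rho$};
\filldraw (3,0) circle (.07) node[above] {\scriptsize $\kappa$};
\filldraw (4,.5) circle (.07) node[above] {\scriptsize $g\rho$};
\filldraw (5,.5) circle (.07) node[above] {\scriptsize $g\iota$};
\filldraw (6,.5) circle (.07) node[above] {\scriptsize $g$};
\foreach \x in {4,5,6} {\filldraw (\x,-.5) circle (.07); \draw[thick,dotted] (\x,.3)--(\x,-.3);}
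\end{tikzpicture}
$$
The even half of such a $3^G$ subfactor has the fusion rules
\begin{equation}\label{eq:fusion}
\rho g\cong\theta(g)\rho,\qquad \rho^2\cong 1\oplus\bigoplus_{g\in G}g\rho,
\end{equation}
where $\theta$ is an automorphism of $G$ with $\theta^2=1$.

Groups of odd order are the best understood.
Evans and Gannon found many examples \cite{EG11}, and fusion categories with these rules were recently constructed for all odd cyclic groups \cite{Hua26,GSY26}.
Groups of even order are important as well: $\bbZ/4\bbZ$ and $\bbZ/2\bbZ\times\bbZ/2\bbZ$ occur at index $3+\sqrt5$, and $\bbZ/4\bbZ\times\bbZ/2\bbZ$ gives rise to the Asaeda-Haagerup subfactor \cite{GIS18}.
However, the general results for even order depend on extra hypotheses.
Izumi's classification by polynomial equations \cite{Izu18} assumes the following statement, which he proved for $|G|$ odd, and which is recorded as his conjecture in \cite{LP15}.

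\begin{conjalpha}[Izumi]\label{conj:Izumi}
The group $G$ is abelian, and $\theta(g)=g^{-1}$ for every $g\in G$.
\end{conjalpha}

Let $\cP_\bullet$ be a $3^G$ subfactor planar algebra.
Write $e$ and $p_g$ for the projections in $\End(\rho^2)\subset\cP_{4,+}$ onto $1$ and $g\rho$, and write $\cF$ for the two-click rotation of $\cP_\bullet$.
Taking Conjecture \ref{conj:Izumi} as a standing assumption, Liu and Penneys predicted the low-weight rotational eigenvectors at depth 4.
The four cases of their prediction can be combined as follows.

\begin{conjalpha}[Liu-Penneys]\label{conj:LP}
For $g,h\in G\setminus\{1\}$, the rotation $\cF$ acts by $-1$ on $p_g-p_{g^{-1}}$, and by $+1$ on $(p_g+p_{g^{-1}})-(p_h+p_{h^{-1}})$.
\end{conjalpha}

The main theorem of \cite{LP15} is that Conjecture \ref{conj:LP} holds for $|G|$ odd.
It also agrees with the explicit constructions for the two groups of order 4 \cite{MP15,PP15}.
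We remove both the parity hypothesis and the standing assumption.

\begin{thmalpha}\label{thm:Main}
Conjectures \ref{conj:Izumi} and \ref{conj:LP} hold for every $3^G$ subfactor planar algebra.
More precisely, if $d=\dim(\rho)$, then for all $g\in G$,
\begin{equation}\label{eq:Main}
\cF(p_g)=p_{g^{-1}}+e-\frac{1}{d-1}(1-e).
\end{equation}
\end{thmalpha}

The argument of \cite{LP15} starts from the case $g=1$ of \eqref{eq:Main}, which is a Temperley-Lieb relation, and conjugates it by $G$.
This reaches exactly the squares in $G$.
We use instead the action of $G$ on the morphisms $\kappa\to\rho\kappa$, which exists because $G$ fixes the branch point.
These morphisms are the traceless elements of an algebra attached to the \emph{dual} principal graph.
Equation \eqref{eq:Main} turns out to follow if this algebra commutes with a certain unitary.
The commutant is stable under both multiplication and $G$, and Bessel's inequality then forces it to be everything.

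For Conjecture \ref{conj:Izumi}, we first use the dual graph to control the fixed points of $\theta$.
We then compute the second and third Frobenius-Schur indicators of every $g\rho$ in the Drinfeld center.

Our methods give three further results.
Let $\cR_\bullet$ be the reduced planar algebra at $\rho=f^{(2)}$, so that $\cR_k=\End(\rho^k)$.

\begin{thmalpha}\label{thm:More}
The following hold for every $3^G$ subfactor planar algebra.
\begin{enumerate}[(1)]
\item The Sylow $2$-subgroup of $G$ is cyclic or isomorphic to $\bbZ/2^k\bbZ\times\bbZ/2\bbZ$.
\item For every $g\in G$, the object $1\oplus g\rho$ admits a Q-system structure.
\item $\cR_\bullet$ is a Yang-Baxter planar algebra, generated by $|G|-1$ two-boxes.
\end{enumerate}
\end{thmalpha}

Part (3) is the other conjecture in the introduction of \cite{LP15}, treated there for $|G|$ odd.
The closest earlier work on even order is by Grossman and Izumi \cite{GI22}.
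Assuming Conjecture \ref{conj:Izumi} and the conclusion of (2), they show that the $2$-torsion subgroup of $G$ has order at most four, and they describe the center.
Both assumptions are now automatic for $3^G$ subfactors, and (1) moreover excludes all groups containing $\bbZ/4\bbZ\times\bbZ/4\bbZ$.
We do not address which of the remaining groups occur.

Several of our tools come from earlier work.
Izumi's proof for odd order uses the integrality of dimensions in the center, as does Section \ref{sec:lifting}.
Combining induction to the center with indicators follows \cite{Ost15,EIP25}.
Involutions of $G$ were lifted to the center, under additional hypotheses, in \cite{LP15,GI22}, and the four exceptional objects in the proof of Theorem \ref{thm:indicators} appear in \cite{GI22}.
The functions $\psi_s$ of Section \ref{sec:generator} are the entries of Ocneanu's connection at the branch point, whose relation to the rotation was exploited in \cite{Sny13}.

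%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sectors for $3^G$ subfactors}

Throughout, $G$ is an arbitrary finite group of order $n\geq2$, and $\cP_\bullet$ is a subfactor planar algebra with the above principal graph and the fusion rules \eqref{eq:fusion}.
We set
$$
d=\frac{n+\sqrt{n^2+4}}{2},\qquad c=\frac1{d-1}.
$$
Thus $d^2=1+nd$ and $nc=1+d^{-1}$, and $d$ is an irrational quadratic unit of norm $-1$.

We realize $\cP_\bullet$ by an inclusion $\iota:N\to M$ of type III factors, and we use sector notation as in \cite{Izu18}.
The intertwiners from $\sigma$ to $\sigma'$ form the space $(\sigma,\sigma')$.
If $\sigma$ is simple, this is a Hilbert space with inner product $x^*y$.
We write $d_\sigma$ for the dimension and $\Tr$ for the categorical trace, so $\Tr(1_\sigma)=d_\sigma$.
Let $\cC$ be the even half generated by $\rho$, and let $\alpha_g$ represent $g\in G$.
From the graph, $\alpha_g\kappa\cong\kappa$, $d_\iota^2=d+1$, $d_\kappa=(d-1)d_\iota$, and
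$$
\iota\bi\cong\id\oplus\rho,\qquad
\rho\iota\cong\iota\oplus\kappa,\qquad
\rho\kappa\cong(n-1)\kappa\oplus\bigoplus_{g\in G}\alpha_g\iota.
$$
In particular, $E=(\kappa,\rho\kappa)$ has dimension $n-1$.

The next normalization is due to Izumi \cite[Lemma 7.1]{Izu18}.
We include the argument, since we need it for arbitrary $G$ and $\theta$.

\begin{lem}
We may assume that $\alpha$ is an action of $G$ with $\alpha_g\kappa=\kappa$ and $\rho\alpha_g=\alpha_{\theta(g)}\rho$.
\end{lem}
\begin{proof}
As $\kappa$ is irreducible, each class $[\alpha_g]$ has a unique representative with $\alpha_g\kappa=\kappa$, and these form an outer action.
Choose unitaries $U_g\in(\alpha_g\rho,\rho\alpha_{\theta(g)})$.
Then $U_g\alpha_g(U_h)$ and $U_{gh}$ differ by a scalar 2-cocycle.
This is also the cocycle of the projective representation $x\mapsto U_g\alpha_g(x)$ on $E$.
Since $\dim E$ is prime to $n$, we may rescale to make it trivial.
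Every unitary 1-cocycle for an outer action of a finite group is a coboundary, so $U_g=U^*\alpha_g(U)$ for a unitary $U$.
Now replace $\rho$ by $\Ad U\circ\rho$.
\end{proof}

Hence $\alpha$ acts unitarily on $E$.
Put $\rho_g=\alpha_g\rho$, and choose isometries $T_g\in(\rho_g,\rho^2)$, so that $p_g=T_gT_g^*$.
We collect some standard consequences of Frobenius reciprocity and of the identification $\rho=f^{(2)}$.

\begin{facts}\label{facts:frob}
\mbox{}
\begin{enumerate}[(1)]
\item
There is $\eps\in(\id,\rho^2)$ with $\eps^*\eps=d$ and $\eps^*\rho(\eps)=1$.
If $\sigma$ is simple and $y\in\End(\rho\sigma)$, then $\eps^*\rho(y)\eps=\Tr(y)/d_\sigma$.
\item
For $x\in(\sigma,\rho\sigma')$, let $x^\vee=\rho(x^*)\eps\in(\sigma',\rho\sigma)$.
Then $x^{\vee\vee}=x$.
\item
There are isometries $m\in(\iota,\rho\iota)$, $w\in(\kappa,\rho\iota)$, and $v\in(\iota,\rho\kappa)$ with $m^\vee=m$ and $v=c^{1/2}w^\vee$.
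We have $mm^*+ww^*=1$, and so $\eps=\rho(m)m+c^{-1/2}\rho(w)v$.
We put $w_g=\alpha_g(w)\in(\kappa,\rho_g\iota)$.
\item
The rotation $\rot(T)=\rho(\rho(\eps^*)T)\eps$ is a unitary from $(\rho_g,\rho^2)$ to $(\rho_{\theta(g)},\rho^2)$, and $\rot(T_1)=T_1$.
\item
On $\End(\rho^2)$ we have $\cF(x)=\eps^*\rho(x)\rho^2(\eps)$.
This map is unitary for the trace inner product, and it exchanges $1$ and $de$.
\end{enumerate}
\end{facts}

\begin{lem}\label{lem:F}
We have $\cF(p_g)=e+\sum_hF(g,h)p_h$ for a matrix $F$ which restricts to a unitary on the vectors with sum zero.
The matrix $\big(F(g,h)+c\big)_{g,h}$ is unitary and fixes the constant vectors.
\end{lem}
\begin{proof}
By Facts \ref{facts:frob}(5), $\Tr(\cF(p_g)e)=1$, $\Tr(\cF(p_g))=0$, and $\sum_g\cF(p_g)=de-d^{-1}$.
So every row and column of $F$ sums to $-d^{-1}$.
Moreover, $\cF$ is unitary on $\{1,e\}^\perp$, which consists of the elements $\sum_g f(g)p_g$ with $\sum_g f(g)=0$.
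The last claim follows from $nc-d^{-1}=1$.
\end{proof}

\begin{defn}
For $T\in(\rho_g,\rho^2)$, define the scalars
$$
\gamma(T)=m^*\rho(v^*)Tv,\qquad \omega(T)=w^*\rho(m^*)Tw_g.
$$
\end{defn}

\begin{lem}\label{lem:gamma}
We have $\omega(\rot T)=\gamma(T)$.
Moreover, $|\gamma(T_g)|^2=c$ for $g\neq1$, $|\gamma(T_1)|^2=c/d$, and $m^*\rho(m^*)T_1m=-(d-1)\gamma(T_1)$.
\end{lem}
\begin{proof}
The element $m^*\rho(v^*)T$ lies in $(\rho\kappa,\iota)$, so it equals $\gamma(T)v^*$.
Since $T\rho(w_{\theta(g)})=\rho^2(w)T$,
$$
\omega(\rot T)=w^*\rho\Big(m^*\rho\big(\eps^*\rho(w)\big)T\Big)\eps
=c^{-1/2}\gamma(T)\,w^*\rho(v^*)\eps=\gamma(T).
$$
Since $T\rho(v)=\rho\alpha_g^{-1}\rho(v)T$, the same manipulation gives
$$
\gamma(\rot T)=\zeta c^{1/2}\,v^*\rho(w_{g^{-1}}^*)Tm,
$$
where the phase $\zeta$ comes from the action of $\alpha_g$ on $\eps$, and $\zeta=1$ if $g=1$.
For $g\ne1$, both $T_gm$ and $\rho(w_{g^{-1}})v$ are unit vectors in the line $(\iota,\rho\alpha_g^{-1}\rho\iota)$, so $|\gamma(\rot T_g)|^2=c$.
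For $g=1$, the vectors $d^{-1/2}\eps$ and $T_1m$ are an orthonormal basis of $(\iota,\rho^2\iota)$, and $\eps^*\rho(w)v=c^{-1/2}$.
Hence $|v^*\rho(w^*)T_1m|^2=1/d$.
Finally, expand $\eps^*T_1m=0$ using Facts \ref{facts:frob}(3).
\end{proof}

We fix the phases of the $T_g$ by requiring $\gamma_g:=\gamma(T_g)>0$.
The next lemma extends the dual graph computation of \cite{Izu18,LP15} to arbitrary $\theta$.

\begin{lem}\label{lem:dual}
For $a\in G$, the sectors $\bi\alpha_a\iota$ and $\bi\kappa$ share exactly one simple summand $\sigma_a$, which has multiplicity one in both.
We have $\sigma_a\cong\sigma_b$ if and only if $b\in\{a,\theta(a)\}$.
If $\theta(a)\ne a$, then $\sigma_a\cong\bi\alpha_a\iota$.
If $\theta(a)=a$, then $\bi\alpha_a\iota\cong\beta_a\oplus\sigma_a$, where $\beta_a$ is an automorphism of $N$ with $\iota\beta_a\cong\alpha_a\iota$.
\end{lem}
\begin{proof}
We have $\iota\bi\alpha_a\iota\cong\alpha_a\iota\oplus\alpha_{\theta(a)}\iota\oplus\kappa$.
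Hence $\dim(\bi\alpha_a\iota,\bi\alpha_b\iota)=\delta_{a,b}+\delta_{\theta(a),b}$ and $\dim(\bi\alpha_a\iota,\bi\kappa)=1$.
If $\theta(a)=a$, there are two simple summands $\sigma$.
For both of them $\iota\sigma$ contains $\alpha_a\iota$ once, and for only one of them it contains $\kappa$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The fixed points of $\theta$}

Let $\tG=G\rtimes_\theta\bbZ/2\bbZ$, and denote the generator of $\bbZ/2\bbZ$ also by $\theta$.
Let $D=G\theta$ be the non-trivial coset.
For $x=g\theta\in D$, we allow $x$ in place of $g$ as an index of $\rho$, $T$, $p$, and $F$.
For $y\in\tG$, let $C(y)$ be the centralizer of $y$ in $G$.
We set
$$
H=\set@placeholder
$$
\end{document}
```

The source above was cut off; the complete paper follows.

```latex
\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage,tikz}

\theoremstyle{plain}
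\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{facts}[thm]{Facts}
\newtheorem*{claim*}{Claim}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{conjalpha}[thmalpha]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rot}{rot}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bi}{\overline{\iota}}
\newcommand{\bk}{\overline{\kappa}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
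\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\itt}[1]{\medskip\noindent\underline{#1:}}

\begin{document}
\title{The generator conjecture and Izumi's conjecture\\ for all $3^G$ subfactor planar algebras}
\author{}
\maketitle

\begin{abstract}
We prove the generator conjecture of Liu and Penneys for every $3^G$ subfactor planar algebra.
On the way we prove Izumi's conjecture that $G$ is abelian and $\rho g\cong g^{-1}\rho$.
Both statements were known for $|G|$ odd.
We also show that every $1\oplus g\rho$ is a Q-system, that the Sylow $2$-subgroup of $G$ is cyclic or $\bbZ/2^k\bbZ\times\bbZ/2\bbZ$, and that the reduced planar algebra at $f^{(2)}$ is always a Yang-Baxter planar algebra.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
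\section{Introduction}

The Haagerup subfactor \cite{AH99} belongs to a family introduced by Izumi \cite{Izu01}, whose principal graphs have one leg of length three for each element of a finite group $G$:
$$
\begin{tikzpicture}[baseline=-.1cm,scale=.8]
\draw (0,0)--(3,0);
\draw (6,.5)--(4,.5)--(3,0)--(4,-.5)--(6,-.5);
\filldraw (0,0) circle (.07) node[above] {\scriptsize $1$};
\filldraw (1,0) circle (.07) node[above] {\scriptsize $\iota$};
\filldraw (2,0) circle (.07) node[above] {\scriptsize $\rho$};
\filldraw (3,0) circle (.07) node[above] {\scriptsize $\kappa$};
\filldraw (4,.5) circle (.07) node[above] {\scriptsize $g\rho$};
\filldraw (5,.5) circle (.07) node[above] {\scriptsize $g\iota$};
\filldraw (6,.5) circle (.07) node[above] {\scriptsize $g$};
\foreach \x in {4,5,6} {\filldraw (\x,-.5) circle (.07); \draw[thick,dotted] (\x,.3)--(\x,-.3);}
\end{tikzpicture}
$$
The even half of such a $3^G$ subfactor has the fusion rules
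\begin{equation}\label{eq:fusion}
\rho g\cong\theta(g)\rho,\qquad \rho^2\cong 1\oplus\bigoplus_{g\in G}g\rho,
\end{equation}
where $\theta$ is an automorphism of $G$ with $\theta^2=1$.

Groups of odd order are the best understood.
Evans and Gannon found many examples \cite{EG11}, and fusion categories with these rules were recently constructed for all odd cyclic groups \cite{Hua26,GSY26}.
Groups of even order are important as well: $\bbZ/4\bbZ$ and $\bbZ/2\bbZ\times\bbZ/2\bbZ$ occur at index $3+\sqrt5$, and $\bbZ/4\bbZ\times\bbZ/2\bbZ$ gives rise to the Asaeda-Haagerup subfactor \cite{GIS18}.
However, the general results for even order depend on extra hypotheses.
Izumi's classification by polynomial equations \cite{Izu18} assumes the following statement, which he proved for $|G|$ odd, and which is recorded as his conjecture in \cite{LP15}.

\begin{conjalpha}[Izumi]\label{conj:Izumi}
The automorphism $\theta$ is inversion. In particular, $G$ is abelian.
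\end{conjalpha}

Let $\cP_\bullet$ be the planar algebra of a $3^G$ subfactor.
Write $e$ and $p_g$ for the projections in $\End(\rho^2)\subset\cP_{4,+}$ onto $1$ and $g\rho$, and write $\cF$ for the two-click rotation of $\cP_\bullet$.
Taking Conjecture \ref{conj:Izumi} as a standing assumption, Liu and Penneys predicted the low-weight rotational eigenvectors at depth 4.
The four cases of their prediction can be combined as follows.

\begin{conjalpha}[Liu-Penneys]\label{conj:LP}
For $g,h\in G\setminus\{1\}$, the rotation $\cF$ acts by $-1$ on $p_g-p_{g^{-1}}$, and by $+1$ on $(p_g+p_{g^{-1}})-(p_h+p_{h^{-1}})$.
\end{conjalpha}

The main theorem of \cite{LP15} is that Conjecture \ref{conj:LP} holds for $|G|$ odd.
The conjecture also agrees with the explicit constructions for the two groups of order 4 \cite{MP15,PP15}.
We remove both the parity hypothesis and the standing assumption.

\begin{thmalpha}\label{thm:Main}
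Conjectures \ref{conj:Izumi} and \ref{conj:LP} hold for every $3^G$ subfactor planar algebra.
More precisely, if $d=\dim(\rho)$, then for all $g\in G$,
\begin{equation}\label{eq:Main}
\cF(p_g)=p_{g^{-1}}+e-\frac{1}{d-1}(1-e).
\end{equation}
\end{thmalpha}

The argument of \cite{LP15} starts from the case $g=1$ of \eqref{eq:Main}, which is a Temperley-Lieb relation, and conjugates it by $G$.
This reaches exactly the squares in $G$.
We use instead the action of $G$ on the morphisms $\kappa\to\rho\kappa$, which exists because $G$ fixes the branch point.
These morphisms are the traceless elements of an algebra attached to the \emph{dual} principal graph.
Equation \eqref{eq:Main} follows if this algebra commutes with a certain unitary.
The set of elements which do commute with it is stable under both multiplication and $G$, and Bessel's inequality then forces it to be everything.

For Conjecture \ref{conj:Izumi}, we first use the dual graph to control the fixed points of $\theta$.
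We then compute the second and third Frobenius-Schur indicators of every $g\rho$ from the Drinfeld center.

Our methods give three further results.
Let $\cR_\bullet$ be the reduced planar algebra at $\rho=f^{(2)}$, so that $\cR_k=\End(\rho^k)$.

\begin{thmalpha}\label{thm:More}
The following hold for every $3^G$ subfactor planar algebra.
\begin{enumerate}[(1)]
\item The Sylow $2$-subgroup of $G$ is cyclic or isomorphic to $\bbZ/2^k\bbZ\times\bbZ/2\bbZ$.
\item For every $g\in G$, the object $1\oplus g\rho$ admits a Q-system structure.
\item $\cR_\bullet$ is generated by $|G|-1$ two-boxes and satisfies Yang-Baxter relations.
\end{enumerate}
\end{thmalpha}

Part (3) is the other conjecture in the introduction of \cite{LP15}, treated there for $|G|$ odd.
The closest earlier work on even order is by Grossman and Izumi \cite{GI22}.
Assuming Conjecture \ref{conj:Izumi} and the conclusion of (2), they show that the $2$-torsion subgroup of $G$ has order at most four, and they describe the center.
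Both assumptions are now automatic for $3^G$ subfactors, and (1) moreover excludes all groups containing $\bbZ/4\bbZ\times\bbZ/4\bbZ$.
We do not address which of the remaining groups occur.

Several of our tools come from earlier work.
Izumi's proof for odd order uses the integrality of dimensions in the center, as does Section \ref{sec:lifting}.
Combining induction to the center with indicators follows \cite{Ost15,EIP25}.
Involutions of $G$ were lifted to the center, under additional hypotheses, in \cite{LP15,GI22}, and the four exceptional objects in the proof of Theorem \ref{thm:indicators} appear in \cite{GI22}.
The functions $\psi_s$ of Section \ref{sec:generator} are renormalized entries of Ocneanu's connection at the branch point, whose relation to the rotation was exploited in \cite{Sny13}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sectors for $3^G$ subfactors}

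Throughout, $G$ is an arbitrary finite group of order $n\geq2$, and $\cP_\bullet$ is a subfactor planar algebra with the above principal graph and the fusion rules \eqref{eq:fusion}.
We set
$$
d=\frac{n+\sqrt{n^2+4}}{2},\qquad c=\frac1{d-1}.
$$
Thus $d^2=1+nd$ and $nc=1+d^{-1}$, and $d$ is an irrational quadratic unit of norm $-1$.

We realize $\cP_\bullet$ by an inclusion $\iota:N\to M$ of type III factors, and we use sector notation as in \cite{Izu18}.
The intertwiners from $\sigma$ to $\sigma'$ form the space $(\sigma,\sigma')$.
If $\sigma$ is simple, this is a Hilbert space with inner product $x^*y$.
We write $d_\sigma$ for the dimension and $\Tr$ for the categorical trace, so $\Tr(1_\sigma)=d_\sigma$.
The trace of a linear map is denoted $\tr$.
Let $\cC$ be the even half generated by $\rho$, and let $\alpha_g$ represent $g\in G$.
From the graph, $\alpha_g\kappa\cong\kappa$, $d_\iota^2=d+1$, $d_\kappa=(d-1)d_\iota$, and
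$$
\iota\bi\cong\id\oplus\rho,\qquad
\rho\iota\cong\iota\oplus\kappa,\qquad
\rho\kappa\cong(n-1)\kappa\oplus\bigoplus_{g\in G}\alpha_g\iota.
$$
In particular, $E=(\kappa,\rho\kappa)$ has dimension $n-1$.

The next normalization is due to Izumi \cite[Lemma 7.1]{Izu18}.
We include the argument, since we need it for arbitrary $G$ and $\theta$.

\begin{lem}
We may assume that $\alpha$ is an action of $G$ with $\alpha_g\kappa=\kappa$ and $\rho\alpha_g=\alpha_{\theta(g)}\rho$.
\end{lem}
\begin{proof}
As $\kappa$ is irreducible, each class $[\alpha_g]$ has a unique representative with $\alpha_g\kappa=\kappa$, and these form an outer action.
Choose unitaries $U_g\in(\alpha_g\rho,\rho\alpha_{\theta(g)})$.
Then $U_g\alpha_g(U_h)$ and $U_{gh}$ differ by a scalar 2-cocycle.
This is also the cocycle of the projective representation $x\mapsto U_g\alpha_g(x)$ on $E$.
Since $\dim E$ is prime to $n$, we may rescale to make it trivial.
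Every unitary 1-cocycle for an outer action of a finite group is a coboundary, so $U_g=U^*\alpha_g(U)$ for a unitary $U$.
Now replace $\rho$ by $\Ad U\circ\rho$.
\end{proof}

Hence $\alpha$ acts unitarily on $E$.
Put $\rho_g=\alpha_g\rho$, and choose isometries $T_g\in(\rho_g,\rho^2)$, so that $p_g=T_gT_g^*$.
We collect some standard consequences of Frobenius reciprocity and of the identification $\rho=f^{(2)}$.

\begin{facts}\label{facts:frob}
\mbox{}
\begin{enumerate}[(1)]
\item
There is $\eps\in(\id,\rho^2)$ with $\eps^*\eps=d$ and $\eps^*\rho(\eps)=1$.
If $\sigma$ is simple and $y\in\End(\rho\sigma)$, then $\eps^*\rho(y)\eps=\Tr(y)/d_\sigma$.
\item
For $x\in(\sigma,\rho\sigma')$, let $x^\vee=\rho(x^*)\eps\in(\sigma',\rho\sigma)$.
Then $x^{\vee\vee}=x$.
\item
There are isometries $m\in(\iota,\rho\iota)$, $w\in(\kappa,\rho\iota)$, and $v\in(\iota,\rho\kappa)$ with $m^\vee=m$ and $v=c^{1/2}w^\vee$.
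We have $mm^*+ww^*=1$, and so $\eps=\rho(m)m+c^{-1/2}\rho(w)v$.
We put $w_g=\alpha_g(w)\in(\kappa,\rho_g\iota)$.
\item
The rotation $\rot(T)=\rho(\rho(\eps^*)T)\eps$ is a unitary from $(\rho_g,\rho^2)$ to $(\rho_{\theta(g)},\rho^2)$, and $\rot(T_1)=T_1$.
\item
On $\End(\rho^2)$ we have $\cF(x)=\eps^*\rho(x)\rho^2(\eps)$.
This map is unitary for the trace inner product, and it exchanges $1$ and $de$.
\end{enumerate}
\end{facts}

\begin{lem}\label{lem:F}
We have $\cF(p_g)=e+\sum_hF(g,h)p_h$ for a matrix $F$ such that $F$ and its transpose restrict to unitaries on the vectors with sum zero.
The matrix $\big(F(g,h)+c\big)_{g,h}$ is unitary and fixes the constant vectors.
\end{lem}
\begin{proof}
By Facts \ref{facts:frob}(5), $\Tr(\cF(p_g)e)=1$, $\Tr(\cF(p_g))=0$, and $\sum_g\cF(p_g)=de-d^{-1}$.
So every row and column of $F$ sums to $-d^{-1}$.
Moreover, $\cF$ is unitary on $\{1,e\}^\perp$, which consists of the elements $\sum_g f(g)p_g$ with $\sum_g f(g)=0$.
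The last claim follows from $nc-d^{-1}=1$.
\end{proof}

\begin{defn}
For $T\in(\rho_g,\rho^2)$, define the scalars
$$
\gamma(T)=m^*\rho(v^*)Tv,\qquad \omega(T)=w^*\rho(m^*)Tw_g.
$$
\end{defn}

\begin{lem}\label{lem:gamma}
We have $\omega(\rot T)=\gamma(T)$.
Moreover, $|\gamma(T_g)|^2=c$ for $g\neq1$, $|\gamma(T_1)|^2=c/d$, and $m^*\rho(m^*)T_1m=-(d-1)\gamma(T_1)$.
\end{lem}
\begin{proof}
The element $m^*\rho(v^*)T$ lies in $(\rho\kappa,\iota)$, so it equals $\gamma(T)v^*$.
Since $T\rho(w_{\theta(g)})=\rho^2(w)T$,
$$
\omega(\rot T)=w^*\rho\Big(m^*\rho\big(\eps^*\rho(w)\big)T\Big)\eps
=c^{-1/2}\gamma(T)\,w^*\rho(v^*)\eps=\gamma(T).
$$
Since $T\rho(v)=\rho\alpha_g^{-1}\rho(v)T$, the same manipulation gives
$$
\gamma(\rot T)=\zeta c^{1/2}\,v^*\rho(w_{g^{-1}}^*)Tm,
$$
where the phase $\zeta$ comes from the action of $\alpha_g$ on $\eps$, and $\zeta=1$ if $g=1$.
For $g\ne1$, both $T_gm$ and $\rho(w_{g^{-1}})v$ are unit vectors in the line $(\iota,\rho\alpha_g^{-1}\rho\iota)$, so $|\gamma(\rot T_g)|^2=c$.
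For $g=1$, the vectors $d^{-1/2}\eps$ and $T_1m$ are an orthonormal basis of $(\iota,\rho^2\iota)$, and $\eps^*\rho(w)v=c^{-1/2}$.
Hence $|v^*\rho(w^*)T_1m|^2=1/d$.
Finally, expand $\eps^*T_1m=0$ using Facts \ref{facts:frob}(3).
\end{proof}

We fix the phases of the $T_g$ by requiring $\gamma_g:=\gamma(T_g)>0$.
The next lemma is the part of the dual graph computation of \cite{Izu18,LP15} which works for arbitrary $\theta$.

\begin{lem}\label{lem:dual}
For $a\in G$, the sectors $\bi\alpha_a\iota$ and $\bi\kappa$ share exactly one simple summand $\sigma_a$, which has multiplicity one in both.
We have $\sigma_a\cong\sigma_b$ if and only if $b\in\{a,\theta(a)\}$.
If $\theta(a)\ne a$, then $\sigma_a\cong\bi\alpha_a\iota$.
If $\theta(a)=a$, then $\bi\alpha_a\iota\cong\beta_a\oplus\sigma_a$, where $\beta_a$ is an automorphism of $N$ with $\iota\beta_a\cong\alpha_a\iota$.
\end{lem}
\begin{proof}
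We have $\iota\bi\alpha_a\iota\cong\alpha_a\iota\oplus\alpha_{\theta(a)}\iota\oplus\kappa$.
Hence $\dim(\bi\alpha_a\iota,\bi\alpha_b\iota)=\delta_{a,b}+\delta_{\theta(a),b}$ and $\dim(\bi\alpha_a\iota,\bi\kappa)=1$.
If $\theta(a)=a$, then $\bi\alpha_a\iota$ has two simple summands $\sigma$.
For both of them $\iota\sigma$ contains $\alpha_a\iota$ once, and for only one of them it contains $\kappa$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The fixed points of $\theta$}

Let $\tG=G\rtimes_\theta\bbZ/2\bbZ$, and denote the generator of $\bbZ/2\bbZ$ also by $\theta$.
Let $D=G\theta$ be the non-trivial coset.
For $x=g\theta\in D$, we allow $x$ in place of $g$ as an index of $\rho$, $T$, $p$, and $F$.
For $y\in\tG$, let $C(y)$ be the centralizer of $y$ in $G$.
We set
$$
H=\{z\in G:\theta(z)=z\},\qquad S=\{g\theta(g)^{-1}:g\in G\}.
$$
Then $|S|=n/|H|$, the elements of $S$ are inverted by $\theta$, and $S\theta$ is the conjugacy class of $\theta$.

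\begin{defn}
Let $z\in H$.
Since $\rho\iota\beta_z\cong\rho\alpha_z\iota$, there is a unitary $B_z\in(\kappa,\kappa\beta_z)$.
Define a character $\chi_z$ of $G$ and an operator $\pi(z)$ on $E$ by
$$
\alpha_g(B_z)=\chi_z(g)B_z,\qquad \pi(z)x=\rho(B_z^*)xB_z.
$$
\end{defn}

As $\beta_z\beta_{z'}\cong\beta_{zz'}$, we have $B_zB_{z'}=\kappa(U)B_{zz'}$ for a unitary $U\in N$.
Hence $\chi_{zz'}=\chi_z\chi_{z'}$ and $\pi(zz')=\pi(z')\pi(z)$.

\begin{prop}\label{prop:H}
\mbox{}
\begin{enumerate}[(1)]
\item
$S$ is an abelian normal subgroup, $G/S$ is abelian, and $z\mapsto\chi_z$ is an isomorphism from $H$ to the dual of $G/S$.
\item
For $z\in H\setminus\{1\}$, we have $\tr\pi(z)=\pm1$.
\item
For $z\in H$, there is a phase $\lambda_z$ with $\alpha_z(T_g)=\lambda_z\overline{\chi_z(g)}\,T_{zgz^{-1}}$ for all $g\in G$.
\end{enumerate}
\end{prop}
\begin{proof}
On $E$ we have $\alpha_g\pi(z)=\chi_z(g\theta(g)^{-1})\,\pi(z)\alpha_g$.
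The scalar is an $n$-th root of unity, and taking determinants shows it is an $(n-1)$-st root of unity.
So $\chi_z$ is trivial on $S$.

Let $z\neq1$ and $t=\tr\pi(z)$.
We compute the trace of $x\mapsto\rho^2(B_z^*)xB_z$ using the two decompositions
$$
(\kappa,\rho^2\kappa)=\bbC\eps\oplus\bigoplus_{g\in G}T_gE
=\bigoplus_\sigma\ (\sigma,\rho\kappa)\otimes(\kappa,\rho\sigma),
$$
where $\sigma$ runs over $\kappa$ and the $\alpha_a\iota$, and $y\otimes y'$ stands for $\rho(y)y'$.
The operator fixes $\eps$ and acts on $T_gE$ as $\overline{\chi_z(g)}\pi(z)$.
In the second decomposition, it takes the summand of $\sigma$ to that of $\sigma\beta_z$.
Since $\alpha_a\iota\beta_z\cong\alpha_{az}\iota$, only $\sigma=\kappa$ contributes to the trace, and there the operator is $\pi(z)\otimes\pi(z)$.
Therefore
$$
t^2=1+t\sum_{g\in G}\overline{\chi_z(g)}.
$$
If $\chi_z$ were trivial, $t$ would be Galois conjugate to $d>n$.
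This is impossible for a sum of $n-1$ roots of unity.
So $\chi_z\neq1$ and $t=\pm1$, which proves (2).
The $\chi_z$ thus form a group of order $|H|$.
Their common kernel has order $n/|H|$ and contains $S$, so it equals $S$.
As $\theta$ inverts the subgroup $S$, it is abelian, and (1) follows.

For (3), choose a unitary $A\in(\iota\beta_z,\alpha_z\iota)$.
By one-dimensionality, $\alpha_z(m)=\lambda_z\rho(A)mA^*$ and $\alpha_z(v)=\lambda'_z\rho(B_z^*)vA^*$ for phases $\lambda_z,\lambda_z'$.
Applying $\alpha_z$ to the scalar $\gamma(T_g)$ gives
$$
\gamma_g=\overline{\lambda_z}\,m^*\rho(v^*)\rho^2(B_z)\alpha_z(T_g)\rho(B_z^*)v
=\overline{\lambda_z}\,\chi_z(g)\,\gamma(\alpha_z(T_g)).
$$
Since $\alpha_z(T_g)\in\bbC T_{zgz^{-1}}$ and $\gamma_{zgz^{-1}}=\gamma_g\neq0$, we are done.
\end{proof}

Consider a $*$-automorphism of a finite dimensional C*-algebra.
A matrix summand which is moved contributes $0$ to its trace, and a summand on which it acts as $\Ad U$ contributes $|\tr U|^2$.
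So the trace is at least the number of fixed one-dimensional summands.
We apply this observation twice.

\begin{lem}\label{lem:SH}
If $S\cap H\ne\{1\}$, then $|H|\in\{2,4\}$.
If $H\subset S$, then $|H|\le2$.
\end{lem}
\begin{proof}
Frobenius reciprocity identifies $\End(\bi\kappa)$ with $(\kappa,\iota\bi\kappa)=\bbC\oplus E$.
It identifies the automorphism $\Ad\bi(B_z^*)$ with $1\oplus\pi(z)$.
This automorphism permutes the matrix summands according to right multiplication by $\beta_z$, and $\sigma_a\beta_z\cong\sigma_{az}$.

Suppose $1\neq z\in S\cap H$, so that $z$ has order two.
The equation $az=\theta(a)$ has $|H|$ solutions, and these give $|H|/2$ fixed one-dimensional summands $\sigma_a$.
Hence $|H|/2\le1+\tr\pi(z)$.
By Proposition \ref{prop:H}(2), $\tr\pi(z)=1$ and $|H|\le4$.
If $H\subset S$ and $|H|=4$, the trivial representation would have multiplicity $(n+2)/4$ in $\pi$, although $4$ divides $n$.
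\end{proof}

\begin{lem}\label{lem:centralizers}
If $z\in H$ and $z^2$ is central in $G$, then $n\le|C(z)|^2$.
\end{lem}
\begin{proof}
With $A$ as above, $\Ad A^*\circ\alpha_z$ is an automorphism of $M$ which restricts to $\beta_z$ on $N$.
It induces an automorphism of $\cP_\bullet$, which permutes the even vertices of the two principal graphs by conjugation with $\alpha_z$ and $\beta_z$.
This automorphism commutes with the one-click rotation, so its traces on $\cP_{4,+}$ and $\cP_{4,-}$ agree.
The two basic construction ideals have the same dimension and are fixed pointwise, since they consist of Temperley-Lieb elements.

On the complement of the ideal in $\cP_{4,+}$, the trace is $|C(z)|-1$.
On the dual side, $\sigma_a$ is sent to $\sigma_{zaz^{-1}}$.
The $\sigma_a$ are indexed by the orbits of $\theta$ on $G$, and $\frac12(|C(z)|+|C(z\theta)|)$ of these are fixed.
All except $\sigma_1$ lie at depth 4.
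Comparing traces gives $|C(z\theta)|\le|C(z)|$.

A commutator $aza^{-1}z^{-1}$ lies in $S$, so it is inverted by $\theta$.
It is also inverted by conjugation with $z$, because $z^2$ is central.
So all $n/|C(z)|$ such commutators lie in $C(z\theta)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The center and Izumi's conjecture}

For a simple object $X$ of the center $\cZ(\cC)$, let $\tau_X$ be its twist, and let $[X:\xi]$ be the multiplicity of a simple $\xi\in\cC$ in $X$.
Note that $[X:\xi]$ is unchanged if $\xi$ is conjugated by an element of $G$, and that $\dim\cC=n(1+d^2)$.
The tube algebra is the sum of the spaces $\cA_{\xi,\eta}=\bigoplus_\sigma(\xi\sigma,\sigma\eta)$, with $\xi,\eta,\sigma$ simple.
The product of $x\in(\xi\sigma,\sigma\eta)$ and $y\in(\eta\sigma',\sigma'\eta')$ has $\sigma''$-component $\sum_TT^*\sigma(y)x\xi(T)$, where $T$ runs over an orthonormal basis of $(\sigma'',\sigma\sigma')$.

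\begin{facts}\label{facts:center}
\mbox{}
\begin{enumerate}[(1)]
\item
The irreducible modules of the C*-algebra $\cA_{\xi,\xi}$ correspond to the $X$ containing $\xi$.
The module of $X$ has dimension $[X:\xi]$, and it occurs $[X:\eta]$ times in $\cA_{\xi,\eta}$.
The $\id$-component of a corresponding minimal projection is $d_X/(d_\xi\dim\cC)$.
If $X$ contains $\id$, then $\tau_X=1$.
See \cite{Izu00} or \cite[Section 2.3]{GI22}.
\item
The Frobenius-Schur indicators are given by $\nu_k(\xi)=(\dim\cC)^{-1}\sum_X\tau_X^kd_X[X:\xi]$ \cite[Theorem 4.1]{NS07}.
This also holds for $k=0$ if we set $\nu_0(\xi)=d_\xi$.
\item
The number $(\dim\cC/d_X)^2$ is an algebraic integer \cite[Lemma 1.2]{EtG98}.
\end{enumerate}
\end{facts}

\subsection{Central objects over the invertible objects}\label{sec:lifting}

For $g\in G$, the algebra $\cA_g=\cA_{\alpha_g,\alpha_g}$ has a basis $\bt_y$ of identity intertwiners, indexed by the $y\in\tG$ which commute with $g$.
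We have $\bt_y\bt_{y'}=\bt_{yy'}$ if $y$ or $y'$ lies in $G$.
If $x\in D$ commutes with $g$, then
\begin{equation}\label{eq:Hecke}
\bt_x^2=\zeta\,\bt_{x^2}+\sum_{a\in C(g)}\zeta_a\,\bt_a\bt_x.
\end{equation}
Here $\zeta$ and $\zeta_a$ are the eigenvalues of $\alpha_g$ on the lines $(\alpha_{x^2},\rho_x^2)$ and $(\rho_{ax},\rho_x^2)$, so they are roots of unity.

\begin{lem}\label{lem:Hecke}
Suppose $x\in D$ commutes with $g\in G$.
Let $\phi$ be a one-dimensional character of $C(g)$, and suppose $L=|\sum_a\zeta_a\phi(a)|\ne0$.
Then $L=u^{1/2}-u^{-1/2}$ for a unit $u>1$ of norm one in $\bbQ(d)$, and there is a simple $X$ with
$$
[X:\alpha_g]=1,\qquad d_X=\frac{n}{|C(g)|}\cdot\frac{1+d^2}{1+u}.
$$
\end{lem}
\begin{proof}
Let $p=|C(g)|^{-1}\sum_a\overline{\phi(a)}\bt_a$ and $\lambda=\sum_a\zeta_a\phi(a)$.
By \eqref{eq:Hecke},
$$
p\,\bt_x^2=\zeta\phi(x^2)\,p+\lambda\,p\,\bt_x.
$$
We have $\bt_xp=p'\bt_x$, where $p'$ is the idempotent of the conjugate of $\phi$ by $x$.
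Since $x^2\in C(g)$, the element $\bt_x^2$ commutes with $p$.
So $\lambda p\bt_x=\lambda pp'\bt_x$, and $p'=p$.
Thus $p$ is central, and $p\cA_g$ has the basis $p,\,p\bt_x$.

Let $X_\pm$ be the two corresponding objects, with dimensions $d_+\ge d_-$, and let $t_\pm$ be the eigenvalues of $p\bt_x$.
Then $t_++t_-=\lambda$, and $t_+t_-$ is a root of unity, so $t_\pm$ are algebraic units.
The $\id$-components of $p$ and $p\bt_x$ give
$$
d_++d_-=\frac{\dim\cC}{|C(g)|},\qquad d_+t_++d_-t_-=0.
$$
Hence $u=d_+/d_-=-t_-/t_+$ is a unit of $\bbQ(d)$, and $X=X_-$ has the stated dimension.
Also $|t_+|^2=u^{-1}$, so $L^2=u+u^{-1}-2$.
As $\lambda$ is cyclotomic, $L^2$ is totally positive.
So the Galois conjugate of $u$ is positive, and $u$ has norm one.
\end{proof}

\begin{lem}\label{lem:units}
Let $u>1$ be a unit of norm one in $\bbQ(d)$, and let $L=u^{1/2}-u^{-1/2}$.
If $u-1$ divides $d^2-1$, or $u+1$ divides $d^2+1$, then $L=n$ or $L^3+3L\le n$.
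\end{lem}
\begin{proof}
Write $d^2=u^lu_0$ with $l\in\bbZ$ and $u^{-1/2}\le u_0\le u^{1/2}$.
Then $u_0$ has norm one, and $u_0+u_0^{-1}<u+u^{-1}$.
In the first case $u-1$ divides $u_0-1$, and in the second case $u+1$ divides $(-1)^lu_0+1$.
In either case the multiple has smaller absolute norm than the divisor, so it vanishes.
Thus $u_0=1$, and $n=d-d^{-1}=u^{l/2}-u^{-l/2}$.
Finally, $l\ne2$ because $d$ has norm $-1$.
\end{proof}

Let $H_0$ be the subgroup of those elements of $H$ which are central in $G$.

\begin{prop}\label{prop:central}
The Sylow $2$-subgroup of $H$ lies in $H_0$.
For each $z\in H_0$, the object $\alpha_z$ lifts to an invertible object $\tilde z$ of $\cZ(\cC)$.
\end{prop}
\begin{proof}
For $z\in H$, apply Lemma \ref{lem:Hecke} with $g=z$, $x=\theta$, and $\phi=\chi_z$.
By Proposition \ref{prop:H}(3), $L=|C(z)|$.
If $z\in H_0$, then $u=d^2$ and $d_X=1$, which gives the lift.
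In general, $L^2=(u-1)^2/u$ divides $n^2=(d^2-1)^2/d^2$, so $u-1$ divides $d^2-1$.
By Lemma \ref{lem:units}, either $z$ is central or $|C(z)|^3<n$.
Lemma \ref{lem:centralizers} now shows that $z$ is central whenever $z^2$ is.
The first claim follows by induction on the order of $z$.
\end{proof}

\subsection{Frobenius-Schur indicators}

Let $\cV\subset\ell^2(D)$ be the space of conjugation invariant functions with sum zero.
(On $D$, conjugacy under $G$ and under $\tG$ agree.)
For $f\in\cV$, put $[X:f]=\sum_{x\in D}f(x)[X:\rho_x]$.
By the fusion rules,
$$
\sum_X[X:\rho_x][X:\rho_y]=\dim\cA_{\rho_x,\rho_y}=n^2+\#\{a\in\tG:xa=ay\},
$$
and therefore
\begin{equation}\label{eq:total}
\sum_X\big|[X:f]\big|^2=2n\|f\|^2.
\end{equation}
Let $\cI$ be the set of simple $X$ containing $\id$.
We show that $\cI$ accounts for exactly a quarter of this sum.

\begin{lem}\label{lem:quarter}
Let $f\in\cV$, $z\in H_0$, and $k\ge0$.
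\begin{enumerate}[(1)]
\item $\sum_{X\in\cI}\big|[\tilde zX:f]\big|^2=\frac n2\|f\|^2$.
\item $\sum_{X\in\cI}\tau_{\tilde zX}^k\,d_X\,[\tilde zX:f]=0$.
\item If $|H|\ge3$, then $4$ divides $n$.
\end{enumerate}
\end{lem}
\begin{proof}
The algebra $\cA_1$ is the fusion algebra of $\cC$.
For the central idempotent $p=n^{-1}\sum_{g\in G}\bt_g$, we have $(1-p)\cA_1\cong(1-p)\bbC[\tG]$.
So $\cI$ consists of two objects coming from $p\cA_1$, one of which is the unit, and of one object $X_V$ for each irreducible representation $V$ of $\tG$ which is non-trivial on $G$.
The dimension of $X_V$ is $\dim V\cdot\dim\cC/2n$.
Let $V'$ be the tensor product of $V$ with the sign character of $\tG/G$.

The module $\cA_{\id,\rho_x}=\bigoplus_{l\in D}(\rho_l,\rho_l\rho_x)$ is a sum of $n$ lines which $G$ permutes freely, so it restricts to the regular representation of $G$.
Hence the two objects coming from $p\cA_1$ contain each $\rho_x$ with multiplicities $0$ and $1$, and they satisfy $[X:f]=0$.
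Inducing back to $\tG$, we also get
\begin{equation}\label{eq:pairs}
[X_V:\rho_x]+[X_{V'}:\rho_x]=\dim V,\qquad\text{so}\qquad[X_{V'}:f]=-[X_V:f].
\end{equation}
Note also that $[\tilde zX:f]=[X:f(z\,\cdot)]$, and that $f\mapsto f(z\,\cdot)$ is a unitary of $\cV$.

The twist of $\tilde zX_V$ is $\tau_{\tilde z}$ times the double braiding of $\tilde z$ with $X_V$.
The latter scalar can be evaluated on a summand $\id$ of $X_V$, where it is given by the action of $z$ on $V$.
It is therefore the same for $V$ and $V'$, and (2) follows from \eqref{eq:pairs}.

For $y\in D$, the trace of $\bt_y$ on $\cA_{\id,\rho_x}$ is $\sum_{l\in D}K_l(x,y)$, where $K_l(x,y)=Y^*T^*\rho_y(Y)T$ for isometries $Y\in(\rho_l,\rho_l\rho_x)$ and $T\in(\rho_l,\rho_y\rho_l)$.
For $l=\theta$, we may take $Y=\rho(T_x^*)\eps$ and $T=T_y^*\rho(\eps)$.
Then
$$
K_\theta(x,y)=\eps^*\rho(\eps^*)\,p_y\,\rho^3(p_x)\,\rho^2(\eps)\rho(\eps)=d^{-1}\Tr(\cF(p_x)p_y)=F(x,y),
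$$
where the middle equality is obtained by closing up the remaining strand.
For $a\in G$, composing with $\alpha_a$ on the left or on the right gives $K_{a\theta}(x,y)=F(x,a^{-1}ya)$ and $K_{\theta a}(x,y)=F(axa^{-1},y)$.
So if $P$ denotes the projection onto the conjugation invariant functions, then $\sum_lK_l=nFP=nPF$.
The non-unit object coming from $p\cA_1$ contributes $-d^{-1}$ to the trace, and so
\begin{equation}\label{eq:trace}
-d^{-1}+\sum_V[X_V:\rho_x]\tr_V(y)=n(PF)(x,y)=n(FP)(x,y).
\end{equation}

Summing \eqref{eq:trace} against $f(x)$ and using Lemma \ref{lem:F}, we see that $\sum_V[X_V:f]\tr_V$ has norm $n\|f\|$ in $\ell^2(D)$.
In this space, $\langle\tr_V,\tr_W\rangle=n(\delta_{V,W}-\delta_{V',W})$.
With \eqref{eq:pairs}, we get $n^2\|f\|^2=2n\sum_V|[X_V:f]|^2$, which proves (1).

Finally, each non-trivial character $\chi$ of $G/S$ extends to $\tG$ with $\chi(\theta)=1$.
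Summing \eqref{eq:trace} against $\overline{\chi(y)}$ gives $(F\overline\chi)(x)=[X_\chi:\rho_x]-[X_{\chi'}:\rho_x]$, which is $\pm1$ by \eqref{eq:pairs}.
Together with the constant function, the $F\overline\chi$ are thus $|H|$ mutually orthogonal vectors in $\{\pm1\}^n$.
Three such vectors exist only if $4$ divides $n$.
\end{proof}

\begin{thm}\label{thm:indicators}
We have $|H_0|\le4$, and $\nu_2(\rho_x)=\nu_3(\rho_x)=1$ for all $x\in D$.
\end{thm}
\begin{proof}
The function $x\mapsto\nu_k(\rho_x)$ is conjugation invariant, and $\nu_2(\rho)=\nu_3(\rho)=1$ by Facts \ref{facts:frob}.
The only invertible summand of an object of $\cI$ is $\id$, so the sets $\tilde z\cI$ for $z\in H_0$ are disjoint.
Let $\cJ$ be the set of all remaining simple objects.
By \eqref{eq:total}, Lemma \ref{lem:quarter}, and Facts \ref{facts:center}(2), for all $f\in\cV$,
\begin{align}
\sum_{X\in\cJ}\big|[X:f]\big|^2&=\big(4-|H_0|\big)\frac n2\|f\|^2,\label{eq:rest}\\
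\sum_{x\in D}f(x)\nu_k(\rho_x)&=\frac1{\dim\cC}\sum_{X\in\cJ}\tau_X^kd_X[X:f].\label{eq:nu}
\end{align}

\itt{Case 1}
Suppose $H$ is trivial.
Then $D=S\theta$ is a single conjugacy class, and there is nothing to prove.

\itt{Case 2}
Suppose $4$ divides $|H|$.
Then $\cV\ne0$, and $|H_0|\ge4$ by Proposition \ref{prop:central}.
By \eqref{eq:rest}, $|H_0|=4$ and $[X:f]=0$ for all $X\in\cJ$.
By \eqref{eq:nu}, $\nu_k(\rho_x)$ does not depend on $x$.

\itt{Case 3}
Suppose $H$ is non-trivial and $4$ does not divide $|H|$.
If $S\cap H\ne\{1\}$, then $|H|=2$ by Lemma \ref{lem:SH}.
Otherwise $S$ contains no involution, so $4$ does not divide $n$, and $|H|=2$ by Lemma \ref{lem:quarter}(3).
In both cases, $H=H_0$, and $S$ has index two.

\begin{claim*}
No $g\in G\setminus H$ commutes with an element of $D$.
\end{claim*}
\begin{proof}[Proof of Claim]
Suppose $g\notin H$ commutes with $x\in D$.
Every element of $S\theta$ has centralizer $H$, so the coset $C(g)x$ is disjoint from $S\theta$.
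Hence $C(g)\subset S$.
In particular, $S$ contains $g$ and $H$, and since $S$ is abelian, $C(g)=S$.
This applies to every such $g$, so $C(y)\subset S$ for all $y\in D$.
Thus every conjugacy class in $D$ has even size.

By Parseval's identity on $S$, there is a character $\phi$ for which the number $L$ in Lemma \ref{lem:Hecke} satisfies $L^2\ge n/2$.
Let $X$ and $u$ be as in that lemma.
The space $\cA_{\alpha_g,\alpha_h}$ vanishes unless $h$ is one of the two conjugates of $g$, and $X$ contains each of these once.
Since the classes in $D$ have even size, $d_X\in2+2d\bbZ$.
As $d_X=2(1+d^2)/(1+u)$, we see that $u+1$ divides $d^2+1$.
Since $L\le n/2$, Lemma \ref{lem:units} gives $L^3+3L\le n\le2L^2$, which no positive number satisfies.
\end{proof}

By the claim, $D$ consists of two conjugacy classes of size $n/2$.
Let $f$ be $1$ on $S\theta$ and $-1$ on the other class.
For $g\notin H$, we have $\cA_g=\bbC[C(g)]$, and $\cA_{\alpha_g,\rho_x}$ is a free module of dimension $n$ for every $x$.
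So $[X:f]=0$ whenever $X$ contains $\alpha_g$.
If $X$ contains $\alpha_z$ with $z\in H$, then $X\in\tilde z\cI$.
Hence an object $X\in\cJ$ with $[X:f]\ne0$ has no invertible summand.
Let $a_X\neq b_X$ be its multiplicities on the two classes.
Equation \eqref{eq:rest}, and Equation \eqref{eq:nu} with $k=0$, become
$$
\sum_X(a_X-b_X)^2=4,\qquad\sum_X(a_X-b_X)(a_X+b_X)=0.
$$
So there are exactly four such objects, each with $a_X-b_X=\pm1$.
For each of them, the rational number
$$
\left(\frac{\dim\cC}{d_X}\right)^2=16\cdot\frac{(n/2)^2+1}{(a_X+b_X)^2}
$$
is an integer by Facts \ref{facts:center}(3).
It is at least $32$, because $a_X+b_X$ is odd and $(n/2)^2+1$ is not a square.
Now \eqref{eq:nu} gives $|\nu_k(\rho)-\nu_k(\rho_x)|\le4/\sqrt{32}<1$.
But $\nu_2(\rho_x)\in\{0,\pm1\}$, and $\nu_3(\rho_x)$ is a cube root of unity since $(\id,\rho_x^3)$ is a line.
So both equal $1$.
\end{proof}

\begin{proof}[Proof of Conjecture \ref{conj:Izumi} and Theorem \ref{thm:More}(1)]
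By Theorem \ref{thm:indicators}, every $\rho_g$ is self-dual.
Its dual is $\rho\alpha_g^{-1}=\rho_{\theta(g)^{-1}}$, so $\theta$ is inversion, and $G$ is abelian.
Now $H=H_0$ is the $2$-torsion subgroup, which has order at most four, and $S$ is the subgroup of squares.
If $|H|=4$, then some involution is not a square by Lemma \ref{lem:SH}.
So one of the two cyclic factors of the Sylow $2$-subgroup has order two.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The $G$-action at the branch point}\label{sec:generator}

From now on we know that $G$ is abelian and $\theta(g)=g^{-1}$.

\begin{lem}\label{lem:consequences}
For all $g\in G$, we have $\alpha_g(\eps)=\eps$ and $\rot^2(T_g)=T_g$.
The sector $\bi\kappa\cong\bk\iota$ is multiplicity free.
\end{lem}
\begin{proof}
We have $\rho_g^2=\rho^2$, and $1=\nu_2(\rho_g)=\eps^*\rho_g(\eps)=\eps^*\rho(\alpha_g^{-1}(\eps))$, so $\alpha_g$ fixes $\eps$.
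The rotation for the object $\rho_g$ on $(\rho_g,\rho_g^2)$ is then $T\mapsto\rho_g(\rho_g(\eps^*)T)\eps=\alpha_g(\rot T)$.
Since $\nu_3(\rho_g)=1$, we get $\rot=\alpha_g^{-1}$ on $\bbC T_g$.
Similarly, $\rot=\alpha_g$ on $\bbC T_{g^{-1}}$, so $\rot^2=1$.

The last claim is due to Izumi, and we follow \cite{LP15}.
The rotation by $\pi$ fixes every $p_g$, so it is the identity on the orthogonal complement of Temperley-Lieb in $\cP_{4,+}$, and hence also in $\cP_{4,-}$.
It fixes $f^{(4)}$ as well.
So this anti-automorphism is the identity on $f^{(4)}\cP_{4,-}$.
Thus the vertices at depth 4 of the dual graph are self-dual and have multiplicity one.
\end{proof}

\subsection{Functions on the dual graph}

Let $\Sigma$ be the set of simple summands of $\bi\kappa$, so $|\Sigma|=1+\dim E=n$.
We give $\Sigma$ the probability measure $\mu(\sigma)=d_\sigma/(d^2-1)$.
The subset $\Sigma_0=\{\sigma_a:a\in G\}$ has $(n+|H|)/2$ elements.
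Every other $\sigma\in\Sigma$ satisfies $\iota\sigma\cong\kappa$.
Hence
\begin{equation}\label{eq:masses}
\mu(\sigma)=\frac1{d+1}\ \text{ for }\sigma\notin\Sigma_0,\qquad\text{and}\qquad\mu(\Sigma_0)>\frac12.
\end{equation}
Choose isometries $j_\sigma\in(\iota,\kappa\sigma)$ and $k_\sigma\in(\kappa,\iota\sigma)$.

\begin{defn}
For $x\in E$ and $s\in G$, define functions $\widehat x$ and $\psi_s$ on $\Sigma$ by
$$
\widehat x(\sigma)=m^*\rho(j_\sigma^*)\,x\,j_\sigma,\qquad
\psi_s(\sigma)=v^*\rho_s(k_\sigma^*)\,w_s\,j_\sigma.
$$
For $s,t\in G$, let $u_{s,t}=\rho(w_t^*)\,T_{st^{-1}}\,w_s\in E$.
\end{defn}

For $a\in G$, the isometry $\alpha_a(T_g)$ is $T_{a^2g}$ times a phase $\zeta(a,g)$.
Hence
\begin{equation}\label{eq:action}
\alpha_a(u_{s,t})=\zeta(a,st^{-1})\,u_{as,\,a^{-1}t}.
\end{equation}

\begin{lem}\label{lem:Plancherel}
The map $x\mapsto\widehat x$ is a bijection from $E$ to the functions of mean zero, and $x^*y=d\int\overline{\widehat x}\,\widehat y\,d\mu$.
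\end{lem}
\begin{proof}
Rotation identifies $(\kappa\bk,\iota\bi)$ with $\End(\bk\iota)=\bbC^\Sigma$, and it preserves the trace inner product.
The first space is the orthogonal sum of the morphisms factoring through $\id$ and those factoring through $\rho$.
The former correspond to the constant functions.
The latter are obtained by joining some $x\in E$ to $m^*$ along the $\rho$-strand.
The resulting morphism has squared norm $\Tr(x^*x)\Tr(m^*m)/d=(d^2-1)x^*x/d$.
It acts on $(\sigma,\bk\iota)\cong\bbC j_\sigma^*$ by $j_\sigma^*\mapsto m^*\rho(j_\sigma^*)x$, which is multiplication by $\widehat x(\sigma)$.
\end{proof}

\begin{prop}\label{prop:factorization}
The functions $\psi_s$ form an orthogonal basis of $L^2(\Sigma,\mu)$, and they all have the same norm.
We have $|\psi_s|=1$ away from $\sigma_s$, and $|\psi_s(\sigma_s)|^2=1-(d\mu(\sigma_s))^{-1}$.
For $s\ne t$,
\begin{equation}\label{eq:factorization}
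\widehat u_{s,t}=c^{1/2}\,\psi_s\overline{\psi_t},\qquad
\widehat u_{s,s}=\gamma_1\big(d|\psi_s|^2-d+1\big)=\gamma_1\left(1-\frac{1_{\sigma_s}}{\mu(\sigma_s)}\right).
\end{equation}
In particular, for all $x\in E$,
\begin{equation}\label{eq:evaluation}
u_{s,s}^*\,x=-d\gamma_1\,\widehat x(\sigma_s).
\end{equation}
\end{prop}
\begin{proof}
Fix $\sigma\in\Sigma$, and drop it from the notation.
The sector $\iota\sigma$ is the sum of $\kappa$ and those $\alpha_b\iota$ with $\sigma_b=\sigma$.
Let $l_b\in(\alpha_b\iota,\iota\sigma)$ be isometries for these $b$.
Since $\rho_s\alpha_b\iota$ contains $\iota$ only for $b=s$, the unit vector $w_sj\in(\iota,\rho_s\iota\sigma)$ has the form
$$
w_sj=\psi_s\,\rho_s(k)v+\psi_s'\,\rho_s(l_s)m,\qquad|\psi_s|^2+|\psi_s'|^2=1,
$$
where the second term is absent unless $\sigma=\sigma_s$.
Let $g=st^{-1}$.
We substitute this expansion into $\widehat u_{s,t}=m^*\rho(w_tj)^*\,T_g\,w_sj$, and we use $T_g\rho_s(\cdot)=\rho\rho_t(\cdot)T_g$.
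The isometries $k$ and $l_b$ have mutually orthogonal ranges, so
$$
\widehat u_{s,t}=\gamma_g\,\psi_s\overline{\psi_t}+\delta_{s,t}\,(1-|\psi_s|^2)\,m^*\rho(m^*)T_1m.
$$
Lemma \ref{lem:gamma} now gives the first two equalities in \eqref{eq:factorization}.
All the other claims follow because each $\widehat u_{s,t}$ has mean zero.
\end{proof}

\begin{lem}\label{lem:TL}
We may choose the phase of $k_{\sigma_1}$ so that $\psi_{g^{-1}}(\sigma_1)=\overline{\psi_g(\sigma_1)}$ for all $g\in G$.
\end{lem}
\begin{proof}
Since $\mu(\sigma_1)=1/n$, we may arrange $\psi_1(\sigma_1)=1/d$.
The vectors
\begin{equation}\label{eq:frame}
T_gw_g=\rho(mm^*+ww^*)T_gw_g=\omega(T_g)\,\rho(m)w+\rho(w)u_{g,1}
\end{equation}
are orthonormal, and $\omega(T_1)=\gamma_1$.
So for $g\ne1$, Proposition \ref{prop:factorization} gives
$$
0=\gamma_1\omega(T_g)+u_{1,1}^*u_{g,1}=\gamma_1\omega(T_g)-\gamma_1\gamma_g\,\psi_g(\sigma_1).
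$$
Thus $\psi_g(\sigma_1)=\omega(T)/\gamma(T)$ for any non-zero $T\in\bbC T_g$.
By Lemmas \ref{lem:gamma} and \ref{lem:consequences}, $\rot$ exchanges the functionals $\omega$ and $\gamma$.
Hence $\psi_{g^{-1}}(\sigma_1)$ is the inverse of the phase $\psi_g(\sigma_1)$.
\end{proof}

\subsection{The generator conjecture}

\begin{thm}\label{thm:symmetry}
For all $s,t\in G$, we have $u_{s,t}=u_{t^{-1},s^{-1}}$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:factorization}, there is a linear unitary $R$ on $L^2(\Sigma,\mu)$ with $R\psi_s=\overline{\psi_{s^{-1}}}$.
Let $\cY$ be the set of functions on $\Sigma$ whose multiplication operators commute with $R$.
This is a unital $*$-algebra, so it consists of the functions which are constant on the blocks of a partition of $\Sigma$.
Taking matrix coefficients, $y\in\cY$ if and only if
\begin{equation}\label{eq:Y}
\int y\,\big(\psi_s\overline{\psi_t}-\psi_{t^{-1}}\overline{\psi_{s^{-1}}}\big)\,d\mu=0\qquad\text{for all }s,t\in G.
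\end{equation}
Let $E_0=\{x\in E:\widehat x\in\cY\}$.
By \eqref{eq:factorization} and \eqref{eq:Y}, $E_0$ is the orthogonal complement of the vectors $u_{s,t}-u_{t^{-1},s^{-1}}$.
By \eqref{eq:action}, $G$ permutes these vectors up to phases, so $E_0$ is $G$-invariant.
It suffices to show that every block is a single point.

\itt{Step 1}
The points of $\Sigma_0$ are blocks.

Lemma \ref{lem:TL} says that $1_{\sigma_1}$ satisfies \eqref{eq:Y}, so $u_{1,1}\in E_0$.
By invariance, $\widehat u_{a,a^{-1}}\in\cY$ for all $a\in G$.
If $a=a^{-1}$, then $1_{\sigma_a}\in\cY$ by \eqref{eq:factorization}.
Otherwise, $|\widehat u_{a,a^{-1}}|^2$ equals $c$ away from $\sigma_a=\sigma_{a^{-1}}$ and is smaller at $\sigma_a$.
So again $1_{\sigma_a}\in\cY$.

\itt{Step 2}
Every block $B\subset\Sigma\setminus\Sigma_0$ is a single point.

If such a block exists, then $H\ne G$, so we may pick $a\in G$ with $a^2\ne1$.
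Let $x\in E$ satisfy $\widehat x=1_B-\mu(B)$, and let $x'=\alpha_a^{-1}(x)$.
For each $b\in G$, we have $u_{b,b}\in E_0$ by Step 1, and so $u_{ab,a^{-1}b}\in E_0$.
Thus $\widehat u_{ab,a^{-1}b}$ is constant on $B$, and by Proposition \ref{prop:factorization} this constant has modulus $c^{1/2}$.
Using \eqref{eq:evaluation}, \eqref{eq:action}, and Lemma \ref{lem:Plancherel},
$$
d\gamma_1\,|\widehat{x'}(\sigma_b)|=|u_{b,b}^*\,x'|=|u_{ab,a^{-1}b}^*\,x|=d\,c^{1/2}\mu(B).
$$
As $\gamma_1^2=c/d$, we get $|\widehat{x'}|^2=d\,\mu(B)^2$ on all of $\Sigma_0$.
Since $\|x'\|=\|x\|$, \eqref{eq:masses} gives
$$
\frac d2\,\mu(B)^2<\int|\widehat{x'}|^2\,d\mu=\int|\widehat x|^2\,d\mu=\mu(B)-\mu(B)^2.
$$
So $\mu(B)<2/(d+2)$.
Each point of $B$ has mass $1/(d+1)$, so $B$ cannot contain two points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
We have already proved Conjecture \ref{conj:Izumi}, and Conjecture \ref{conj:LP} is immediate from \eqref{eq:Main}.
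By Lemma \ref{lem:F}, Equation \eqref{eq:Main} follows once we show $F(g,g^{-1})=1-c$ for all $g\ne1$.
Indeed, the unitary matrix $(F(g,h)+c)$, which fixes the constants, must then be the permutation matrix of inversion.

Fix $g\neq1$, and let $\xi_s=\rho(w_s^\vee)w_s\in(\kappa,\rho^2\kappa)$.
The unit vector $T_g^*\rho(\eps)$ lies in $(\rho,\rho_g\rho)=(\rho_g,\rho^2)$, so it equals $\zeta T_g$ for a phase $\zeta$.
If $st^{-1}=g$, then
$$
T_g^*\xi_s=T_g^*\rho^2(w_s^*)\rho(\eps)w_s=\rho(w_t^*)T_g^*\rho(\eps)w_s=\zeta u_{s,t}.
$$
By Theorem \ref{thm:symmetry}, Equation \eqref{eq:frame}, and Lemma \ref{lem:gamma},
$$
\xi_g^*\,p_g\,\xi_1=u_{g,1}^*u_{1,g^{-1}}=\|u_{g,1}\|^2=1-|\omega(T_g)|^2=1-c.
$$

Now let $\eta=\rho(ww_g^*)\eps\in(\alpha_g^{-1}\iota,\rho^2\iota)$, so $\eta^*\eta=d-1$.
The only simple summand $\sigma$ of $\rho^2$ for which $\sigma\iota$ contains $\alpha_g^{-1}\iota$ is $\rho_{g^{-1}}$.
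Hence $p_{g^{-1}}\eta=\eta$, and by Facts \ref{facts:frob}(5) and (1),
$$
(d-1)F(g,g^{-1})=\eta^*\cF(p_g)\eta
=\eps^*\rho\Big(\rho(w_g^\vee)^*\,p_g\,\xi_1\,w_g^*\Big)\eps
=\frac{d_\kappa}{d_\iota}\,\xi_g^*\,p_g\,\xi_1=(d-1)(1-c).
$$
This completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Q-systems and a basis for $\cR_3$}

\begin{proof}[Proof of Theorem \ref{thm:More}(2)]
We use the standard criterion (see \cite[Section 7]{Izu01} and \cite[Appendix A]{GMPPS}).
Let $\sigma$ be simple of dimension $d>1$ with $\nu_2(\sigma)=1$, and let $T\in(\sigma,\sigma^2)$ be a rotation invariant isometry.
Then $\id\oplus\sigma$ is a Q-system if the one-click rotation $\cF_\sigma$ of $\End(\sigma^2)$ satisfies
$$
\cF_\sigma(TT^*)=TT^*+e-c(1-e).
$$
This is the `I=H' relation, which expresses associativity.

We take $\sigma=\rho_g$ and $T=T_g$, as Theorem \ref{thm:indicators} allows.
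Since $\alpha_g$ fixes $\eps$, we have $\cF_{\rho_g}=\alpha_g\circ\cF$.
As $\alpha_g(p_{g^{-1}})=p_g$, applying $\alpha_g$ to \eqref{eq:Main} gives the required relation.
\end{proof}

A planar algebra generated by 2-boxes is \underline{Yang-Baxter} \cite{Liu15} if a triangle of 2-boxes of either orientation can be rewritten as a linear combination of triangles of the opposite orientation and diagrams with fewer boxes.
For $h,k,l\in G$, consider the triangle
$$
\Delta_{h,k,l}=p_l\,\rho(\cF(p_k))\,p_h\in\cR_3.
$$

\begin{prop}\label{prop:basis}
The elements $\Delta_{h,k,l}$, $p_h$, $p_h\rho(e)e$, and $e\rho(e)p_h$ for $h,k,l\in G$, together with $e$, form a basis of $\cR_3$.
\end{prop}
\begin{proof}
We cut $\cR_3$ into corners using the minimal projections of $\cR_2$.
The corners involving $e$ are one-dimensional, and they are spanned by $e$, $p_h\rho(e)e$, and $e\rho(e)p_h$.
Put $Y_k=T_k^*\rho(\eps)$.
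By Frobenius reciprocity,
$$
p_l\cR_3p_h\cong(\rho_h\rho,\rho_l\rho)=(\rho_h,\rho_l)\oplus\bigoplus_{k\in G}(\rho_h\rho_k,\rho_l)\,\rho_h(Y_k).
$$
The first summand corresponds to $\delta_{h,l}\bbC p_h$, and the others are lines.
Since $\cF(p_k)=(T_k^\vee)^*\rho(Y_k)$, the triangle $\Delta_{h,k,l}$ lies in the $k$-th line.
It remains to see that it is non-zero.
Using $x\rho(\eps)=\rho(\cF(x))\eps$ and \eqref{eq:Main},
\begin{align*}
\rho(\eps^*)\,\Delta_{h,k,l}\,\rho(\eps)
&=\frac1d\Tr\big(\cF(p_l)\cF(p_k)\cF(p_h)\big)
=\frac1d+\sum_{g\in G}(\delta_{g,h}-c)(\delta_{g,k}-c)(\delta_{g,l}-c)\\
&=\begin{cases}
dc^2&\text{if $h,k,l$ are distinct,}\\
c^2&\text{if exactly two of them agree,}\\
(1-c)^2&\text{if $h=k=l$.}
\end{cases}
\end{align*}
None of these vanishes, since $d>2$.
\end{proof}

\begin{rem}
These triangles were introduced in \cite[Section 5.2]{LP15}.
The family proposed as a basis there has $n^3+(n+1)^2$ elements, while $\dim\cR_3=n^3+3n+1$, so it can only be a spanning set.
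Spanning is all that the Yang-Baxter relations require.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:More}(3)]
By Proposition \ref{prop:basis}, $\cR_3$ is spanned by triangles of one orientation and diagrams with fewer boxes.
Rotating by $\pi$ gives the same statement for the other orientation.

To see that $\cR_2$ generates $\cR_\bullet$, let $e_j$ denote the Jones projections of $\cR_\bullet$.
The simple summands of $\rho^4$ which do not occur in $\rho^2$ are the $\alpha_g$ with $g\ne1$.
For simple $\sigma$, the sector $\sigma\rho$ contains $\alpha_g$ only if $\sigma=\rho_g$, and then with multiplicity one.
So $\cR_3$ maps onto the quotient of $\cR_4$ by the ideal $\cR_3e_3\cR_3$.
For $j\ge4$, the object $\rho^{j-1}$ contains every simple object, so $\cR_{j+1}=\cR_je_j\cR_j$.
Hence $\cR_\bullet$ is generated by $\cR_3$, and so by $\cR_2$.
Finally, Temperley-Lieb has codimension $n-1$ in $\cR_2$.
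\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\footnotesize
\begin{thebibliography}{GMPPS}

\bibitem[AH99]{AH99}
M.~Asaeda and U.~Haagerup, \emph{Exotic subfactors of finite depth with Jones indices $(5+\sqrt{13})/2$ and $(5+\sqrt{17})/2$}, Comm. Math. Phys. \textbf{202} (1999), 1--63.

\bibitem[EIP25]{EIP25}
C.~Edie-Michell, M.~Izumi, and D.~Penneys, \emph{Classification of $\bbZ/2\bbZ$-quadratic unitary fusion categories}, Quantum Topol. \textbf{16} (2025), 493--568.

\bibitem[EtG98]{EtG98}
P.~Etingof and S.~Gelaki, \emph{Some properties of finite-dimensional semisimple Hopf algebras}, Math. Res. Lett. \textbf{5} (1998), 191--197.

\bibitem[EG11]{EG11}
D.~E. Evans and T.~Gannon, \emph{The exoticness and realisability of twisted Haagerup-Izumi modular data}, Comm. Math. Phys. \textbf{307} (2011), 463--512.

\bibitem[GSY26]{GSY26}
T.~Gannon, A.~Schopieray, and H.~Yadav, \emph{On Haagerup-Izumi fusion categories}, arXiv:2609.25185.

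\bibitem[GI22]{GI22}
P.~Grossman and M.~Izumi, \emph{Drinfeld centers of fusion categories arising from generalized Haagerup subfactors}, Quantum Topol. \textbf{13} (2022), 593--668.

\bibitem[GIS18]{GIS18}
P.~Grossman, M.~Izumi, and N.~Snyder, \emph{The Asaeda-Haagerup fusion categories}, J. Reine Angew. Math. \textbf{743} (2018), 261--305.

\bibitem[GMPPS]{GMPPS}
P.~Grossman, S.~Morrison, D.~Penneys, E.~Peters, and N.~Snyder, \emph{The Extended Haagerup fusion categories}, arXiv:1810.06076.

\bibitem[Hua26]{Hua26}
T.-C. Huang, \emph{Cyclic Haagerup-Izumi fusion categories at every odd order}, arXiv:2609.15986.

\bibitem[Izu00]{Izu00}
M.~Izumi, \emph{The structure of sectors associated with Longo-Rehren inclusions I. General theory}, Comm. Math. Phys. \textbf{213} (2000), 127--179.

\bibitem[Izu01]{Izu01}
M.~Izumi, \emph{The structure of sectors associated with Longo-Rehren inclusions II. Examples}, Rev. Math. Phys. \textbf{13} (2001), 603--674.

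\bibitem[Izu18]{Izu18}
M.~Izumi, \emph{The classification of $3^n$ subfactors and related fusion categories}, Quantum Topol. \textbf{9} (2018), 473--562.

\bibitem[Liu15]{Liu15}
Z.~Liu, \emph{Yang-Baxter relation planar algebras}, arXiv:1507.06030.

\bibitem[LP15]{LP15}
Z.~Liu and D.~Penneys, \emph{The generator conjecture for $3^G$ subfactor planar algebras}, arXiv:1507.04794.

\bibitem[MP15]{MP15}
S.~Morrison and D.~Penneys, \emph{Constructing spoke subfactors using the jellyfish algorithm}, Trans. Amer. Math. Soc. \textbf{367} (2015), 3257--3298.

\bibitem[NS07]{NS07}
S.-H. Ng and P.~Schauenburg, \emph{Frobenius-Schur indicators and exponents of spherical categories}, Adv. Math. \textbf{211} (2007), 34--71.

\bibitem[Ost15]{Ost15}
V.~Ostrik, \emph{Pivotal fusion categories of rank 3}, Mosc. Math. J. \textbf{15} (2015), 373--396.

\bibitem[PP15]{PP15}
D.~Penneys and E.~Peters, \emph{Calculating two-strand jellyfish relations}, arXiv:1308.5197.

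\bibitem[Sny13]{Sny13}
N.~Snyder, \emph{A rotational approach to triple point obstructions}, Anal. PDE \textbf{6} (2013), 1923--1928.

\end{thebibliography}
}
\end{document}
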